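\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\e{{\rm e}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\begin{document}
\title[On a partially damped Schr\"odinger equation]{On a partially damped nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a linear damping acting on a half space of Fourier modes makes the growth of Sobolev norms generic for the nonlinear Schr\"odinger equation on the torus. In every dimension, for Baire generic and for almost all Gaussian data, high norms grow at least like a power of time along a sequence. For data with positive momentum, an arbitrarily sparse infinite set of damped modes suffices. For the cubic equation on the circle, whose undamped orbits are bounded, we obtain a complete alternative: outside a countable union of Lipschitz hypersurfaces, every $H^s$ norm with $s>\frac12$ tends to infinity.
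\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Bourgain \cite{Bo2} asked whether solutions of the defocusing nonlinear Schr\"odinger equation on a torus can have unbounded Sobolev norms. Amplification by a large prescribed factor was obtained in \cite{CKSTT}, \cite{GK}, and unbounded orbits of related equations were found in \cite{H}, \cite{HPTV}, \cite{GGAst}. Recently Chen \cite{C} constructed, for each $s>1$, a solution of the cubic equation on $\T^2$ whose $H^s$ norm tends to infinity. Such Schr\"odinger orbits are specially designed, and they say little about a typical solution.

G\'erard and Grellier \cite{GG} discovered that dissipation can make growth robust. When the zero mode of the cubic Szeg\H{o} equation is damped, an open set of data produces norms tending to infinity. They asked whether a weak damping can affect other Hamiltonian equations in the same way. The phenomenon persists for a family of Szeg\H{o} equations \cite{GGH}, whereas Gassot \cite{Ga} obtained bounded orbits for a damped Benjamin--Ono equation. All three papers rest on integrable structures. Here we prove that growth induced by damping occurs for the nonlinear Schr\"odinger equation itself, and that it is generic. Integrability plays no role in the proofs.

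We consider, on $\T^d=(\R/2\pi\Z)^d$, the equation
\begin{equation}\label{DNLS}
i\partial_tu+\Delta u+i\,a(D)u=\sigma|u|^{2p}u\ ,
\end{equation}
where $p\ge1$ is an integer, $\sigma=\pm1$ and $D=-i\nabla$. Throughout the paper, the symbol $a:\Z^d\to[0,\infty)$ is bounded, and
$$a(k)=0\quad\text{whenever } k_1\ge1\ .$$
We call the damping \emph{uniform} if $\alpha:=\inf_{k_1\le0}a(k)$ is positive. The model case is $a=\alpha\mathbf 1_{k_1\le0}$, with $\alpha$ as small as one likes. There is no forcing, and the linear flow contracts every Sobolev norm.

The torus carries its normalised measure, $(f|g)$ and $\|f\|$ are the $L^2$ product and norm, and the \emph{spectrum} of $f$ is the support of $\hat f$. The mass and the momentum are
$$Q(u)=\|u\|^2\ ,\qquad M(u)=\sum_kk_1|\hat u(k)|^2\ .$$
Along \eqref{DNLS}, $Q$ is nonincreasing and $M$ is nondecreasing.

Say that $k\in\Z^d\setminus\{0\}$ is \emph{nonresonant} if
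$$|k\cdot l|\ge|k|^{1/2}\quad\text{for all } l\in\Z^d \text{ with } 0<|l|\le|k|^{1/(4d)}\ .$$
Every $k\ne0$ is nonresonant when $d=1$, and nonresonant points have density one in any dimension. Given $\nu\ge0$, our assumption on the damping is
\begin{equation}\tag{$H_\nu$}
\mathcal K:=\{k \text{ nonresonant}\ ;\ a(k)\ge|k|^{-\nu}\}\quad\text{is infinite.}
\end{equation}
A uniform damping satisfies $(H_1)$, but $\mathcal K$ may also be arbitrarily sparse. Our first result holds in all dimensions.

\begin{theorem}\label{main}
Assume $(H_\nu)$, and set
$$c=\frac1{50pd(\nu+5)}\ ,\qquad s_0=50pd(\nu+d+8)\ .$$
For every $s\ge s_0$, there is a dense $G_\delta$ subset $\mathcal G$ of $H^s(\T^d)$ with the following property. If $u$ solves \eqref{DNLS} with $u(0)\in\mathcal G$ and $M(u(0))>0$, then either $u$ blows up in finite positive time, or
\begin{equation}\label{power}
\limsup_{t\to+\infty}\,t^{-cs}\|u(t)\|_{H^s}=+\infty\ .
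\end{equation}
The condition on $M$ is unnecessary when the damping is uniform.

Moreover, if $s+\frac d2<r\le s+d$ and the $g_k$ are independent standard complex Gaussian variables, then $\sum_k\langle k\rangle^{-r}g_k\e^{ik\cdot x}$ belongs to $\mathcal G$ almost surely.
\end{theorem}

The set $\mathcal G$ is given by an explicit condition on the Fourier coefficients (Theorem \ref{Exploding}). Blow up does not occur for the cubic equation on $\T$, nor for the defocusing cubic equation on $\T^2$ or $\T^3$ with the model damping (Remark \ref{global}). In these cases \eqref{power} is the generic behaviour.

Theorem \ref{main} leaves two things undecided.
\begin{enumerate}
\item Do the norms actually tend to infinity, also for smooth data and for small values of $s$?
\item What becomes of the remaining solutions?
\end{enumerate}
We settle both for the cubic equation on the circle. The effect of damping is most visible there: when $a=0$, the conservation laws of Zakharov and Shabat \cite{ZS} keep all Sobolev norms of a smooth solution bounded. For $k\ge1$ and $q>0$, the circle
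$$\mathcal C_{k,q}=\{z\,\e^{ikx}\ ;\ z\in\C,\ |z|^2=q\}$$
is the orbit of a plane wave, which the damping does not see.

We call a set $E\subset L^2(\T)$ a \emph{sheet} if there are a trigonometric polynomial $f\neq0$ and $\gamma>0$ such that
\begin{equation}\label{sheet}
\|u-u'-\lambda f\|\ge\gamma|\lambda|\qquad(u,u'\in E,\ \lambda\in\R)\ .
\end{equation}
Thus $E$ lies in a Lipschitz hypersurface transverse to $f$. A countable union of sheets is called \emph{thin}. A thin set is meagre in every $H^s$, $s\ge 0$, and in $C^\infty$. It is also negligible for every law under which the Fourier coefficients are independent and have densities (Lemma \ref{small}).

\begin{theorem}\label{circle}
Let $d=p=1$, $\sigma=\pm1$, and let the damping be uniform. Denote by $\Sigma$ the set of data in $L^2(\T)$ whose solution satisfies, as $t\to+\infty$, either $\|u(t)\|=O(\e^{-\alpha t})$, or ${\rm dist}_{L^2}(u(t),\mathcal C_{k,q})\to0$ for some $k\ge1$ and $q>0$.
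\begin{itemize}
\item The set $\Sigma$ is thin.
\item If $s>\frac12$ and $u(0)\in H^s\setminus\Sigma$, then, as $t\to+\infty$,
$$\frac{M(u(t))}{Q(u(t))}\longrightarrow+\infty\quad\text{and}\quad\|u(t)\|_{H^s}\longrightarrow+\infty\ .$$
\end{itemize}
Suppose only that $a(k)>0$ for all $k\le0$, with any decay at infinity. Then, outside a thin set, every datum in $H^s$, $s>\frac12$, with positive momentum has a forward orbit which is unbounded in $H^s$.
\end{theorem}

In particular, a uniform damping, however small, drives the energy of a generic smooth solution to infinity. The alternative in Theorem \ref{circle} is the analogue, on the whole phase space, of the one proved in \cite{GG} on a manifold of dimension six.

We now describe the proofs. Linearisation around a smooth background couples a high frequency $k$ to the frequencies near $-k$. The Hamiltonian part of this coupling preserves the \emph{difference} of the two squared amplitudes, so damping one of them amplifies the other. Near a plane wave this effect is known in optics as gain through losses \cite{TOK}, \cite{PTS}. It is an instance of dissipation induced instability \cite{KM}. For Theorem \ref{main} we must detect it on an unknown, time dependent background, although its rate is at most of order $|k|^{-4}$. We build an approximate solution of the adjoint equation, by an iteration of the kind used in adiabatic theory \cite{N}, and read its decay from an exact identity. Monotonicity of the momentum prevents the background from disappearing.

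For Theorem \ref{circle} we follow the scheme of \cite{GG}: a Lyapunov functional, LaSalle's principle, and a classification of the solutions which escape the damping. In \cite{GG} the classification comes from Hankel operators. We replace it by a rigidity theorem: an $L^2$ solution of the undamped cubic equation whose spectrum stays positive during some time interval is a plane wave (Theorem \ref{rigid}). Its proof first establishes analyticity, by propagation of compactness in the spirit of \cite{DGL}, \cite{L}; see \cite{Lo} for a related passage from observability to analyticity. It then excludes complex poles by a leading order balance, as in the Painlev\'e test \cite{WTC}. A classical cone argument shows that $\Sigma$ is thin.

Some questions remain open. We need infinitely many damped modes, so the damping of a single mode, as in \cite{GG}, is not covered. We do not know whether the exploding data contain an open set. The exponent in \eqref{power} is not optimised, and we have no rate valid at all large times.

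Section 2 contains the monotonicity formulae and the rigidity theorem. Section 3, which only uses Lemma \ref{Lyap}, contains the proof of Theorem \ref{main}. Section 4 contains the proof of Theorem \ref{circle}.

\section{Generalities on the damped and undamped Schr\"odinger equations}

\subsection{The Lyapunov functionals}
For $s>\frac d2$, the space $H^s$ is an algebra and \eqref{DNLS} is locally wellposed in $H^s$. The next lemma applies to these solutions when $s\ge1$. When $d=p=1$, it also applies to the $H^{1/2}$ solutions of Section \ref{flow}, and the identity for $Q$ applies to the $L^2$ solutions.

\begin{lemma}\label{Lyap}
Every solution of \eqref{DNLS} satisfies
\begin{equation}\label{QM}
\frac{dQ}{dt}=-2\sum_{k_1\le0}a(k)|\hat u(k)|^2\ ,\qquad
\frac{dM}{dt}=2\sum_{k_1\le0}|k_1|\,a(k)|\hat u(k)|^2\ .
\end{equation}
If the damping is uniform, $u$ is defined on $[0,\infty)$ and $M(u(t))\le0$ for all $t\ge0$, then $\|u(t)\|=O(\e^{-\alpha t})$.
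\end{lemma}
\begin{proof}
For smooth solutions, \eqref{QM} follows from
$${\rm Im}(|u|^{2p}u|u)=0\ ,\qquad{\rm Re}(|u|^{2p}u|\partial_1u)=0\ .$$
The general case is obtained by approximating the datum. Next,
$$Q-M=\sum_k(1-k_1)|\hat u(k)|^2\le\sum_{k_1\le0}(1+|k_1|)|\hat u(k)|^2\ .$$
For a uniform damping, \eqref{QM} therefore gives $\frac d{dt}(Q-M)\le-2\alpha(Q-M)$. If $M\le0$ at all times, we obtain $Q\le Q-M=O(\e^{-2\alpha t})$.
\end{proof}

By H\"older's inequality, $M(u)\le Q(u)^{1-1/(2s)}\|u\|_{H^s}^{1/s}$ for $s\ge\frac12$. Hence
\begin{equation}\label{holder}
\|u\|_{H^s}^2\ge M(u)\left(\frac{M(u)}{Q(u)}\right)^{2s-1}\qquad\text{if }M(u)>0\ .
\end{equation}

\begin{remark}\label{global}
Let $p=1$, $\sigma=1$, $d\le3$, and let $a(D)$ be bounded on $L^4$, as it is in the model case by the theorem of M.~Riesz. The energy $E=\|\nabla u\|^2+\frac12\|u\|_{L^4}^4$ satisfies
$$\frac{dE}{dt}\le2\|a(D)u\|_{L^4}\|u\|_{L^4}^3\le CE\ .$$
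The $H^1$ local theory of \cite{Bo1}, including persistence of regularity, is unaffected by a bounded Fourier multiplier. So solutions are global.
\end{remark}

\subsection{The flow on the circle}\label{flow}
In the rest of this section, $d=p=1$. Let $X^b$ be Bourgain's space, with norm
$$\|f\|_{X^b}^2=\sum_k\int_\R\langle\tau+k^2\rangle^{2b}|\hat f(\tau,k)|^2\,d\tau\ ,$$
and let $X^b_T$ be the space of restrictions to $[-T,T]$. Fix $b=\frac9{16}$. We use two standard estimates \cite{Bo1}, \cite{Gi}:
\begin{gather}
\|f\|_{L^4(\R\times\T)}\le C\|f\|_{X^{3/8}}\ ,\label{L4}\\
\|f\|_{X^b_T}\le C\|f(0)\|+CT^{1/16}\|(i\partial_t+\partial_x^2)f\|_{X_T^{-3/8}}\quad(T\le1)\ .\notag
\end{gather}
Write $f^\#$ for the function whose space--time Fourier transform is $|\hat f|$. It has the same $X^b$ norms as $f$.

Call $\omega:\Z\to[1,\infty)$ a \emph{weight} if it is even and $\omega(k+l)\le\omega(k)\omega(l)$. Duality and \eqref{L4}, applied to the functions $(\omega(D)f_i)^\#$, give
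$$\|\omega(D)(f_1f_2\overline{f_3})\|_{X^{-3/8}}\le C\prod_{i=1}^3\|\omega(D)f_i\|_{X^{3/8}}\ ,$$
with $C$ independent of $\omega$. For $\langle D\rangle^s$ there is a similar bound by three terms, in each of which only one factor carries $\langle D\rangle^s$. The multiplier $a(D)$ is bounded on all these spaces. The usual contraction argument and the identity for $Q$ then yield the following statement, in which $a=0$ is allowed.

\begin{lemma}\label{local}
For $u_0\in L^2$, equation \eqref{DNLS} has a unique global solution $u(t)=S(t)u_0$ which is locally in $X^b$. The maps $S(t)$ form a group of smooth diffeomorphisms of $L^2$, and are continuous on each $H^s$, $s\ge0$. Moreover:
\begin{enumerate}
\item if $\|u_0\|\le R$ and $|t|\le1$, then $\|S(t)u_0\|_{H^s}\le C(s,R)\|u_0\|_{H^s}$;
\item for every $R$ there is $T>0$ such that, for every weight $\omega$, the bound $\|\omega(D)u_0\|\le R$ implies $\|\omega(D)u\|_{X^b_T}\le CR$.
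\end{enumerate}
\end{lemma}

\subsection{Undamped solutions with positive frequencies}
We now classify the solutions which the damping does not see.

\begin{theorem}\label{rigid}
Let $v$ be an $L^2$ solution of
\begin{equation}\label{NLS}
i\partial_tv+\partial_x^2v=\sigma|v|^2v\ .
\end{equation}
Assume that $\hat v(t,k)=0$ for all $k\le0$ and all $t$ in a nonempty open interval $I$. Then $v=z\,\e^{i(kx-(k^2+\sigma|z|^2)t)}$ for some $z\in\C$ and $k\ge1$.
\end{theorem}

\begin{proof}
We may assume $v\ne0$. By \eqref{NLS}, the function $F=v^2\bar v$ also has its spectrum in $\{k\ge1\}$. Let $w_n(t)$ be the Fourier coefficients of $v(t)^2$, which vanish for $n\le1$. Computing the coefficients of $\bar F$, we get, for almost every $t\in I$,
\begin{equation}\label{constraint}
\sum_{n}\overline{w_n(t)}\,\hat v(t,k+n)=0\qquad(k\ge0)\ .
\end{equation}

\emph{Step 1: $v(t)$ is real analytic for every $t\in I$.}
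Suppose that $0\in I$ and that $v(0)$ is not analytic. Let $\delta_j\to0^+$. By the intermediate value theorem, there are real numbers $N_j>0$ such that
$$\omega_j(k)=\e^{\delta_j\min(|k|,N_j)}\ ,\qquad g_j=(\omega_j(D)-1)v$$
satisfy $\|g_j(0)\|=1$. Each $\omega_j$ is a weight. By Lemma \ref{local}, there is $T>0$ with $[-T,T]\subset I$ such that $\omega_j(D)v$ and $g_j$ are bounded in $X^b_T$.

In particular, $|g_j|^2$ is bounded in $L^2((-T,T)\times\T)$, and $\e^{-it\partial_x^2}g_j$ is bounded in $C^{1/16}([-T,T],L^2)$. After extraction, $\|g_j(t)\|^2$ converges uniformly to a continuous function $\rho(t)$, with $\rho(0)=1$. We claim that
\begin{equation}\label{weak}
|g_j|^2\rightharpoonup\rho(t)\quad\text{weakly in }L^2((-T,T)\times\T)\ .
\end{equation}
Fix $\chi,\tilde\chi\in C_c^\infty(-T,T)$ with $\tilde\chi=1$ on the support of $\chi$, and fix $l\neq0$. Put $c_k=\tilde\chi\,\e^{ik^2t}\hat g_j(t,k)$, so that $\sum_k\|c_k\|_{H^b(\R)}^2$ is bounded. Then
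$$\iint\chi\,\e^{-ilx}|g_j|^2=\sum_{k\ge1}\int\e^{-i(2kl+l^2)t}\chi\,c_{k+l}\overline{c_k}\,dt\ .$$
Let $n\ge|l|$. The terms with $k\le n$ tend to $0$ as $j\to\infty$, because $\omega_j(k)\to1$. For $k>n$ we have $|2kl+l^2|\ge n$. The inequality
$$\Big|\int\e^{-i\lambda t}f\bar h\,dt\Big|\le C\langle\lambda\rangle^{-b}\|f\|_{H^b}\|h\|_{H^b}$$
shows that these terms contribute $O(n^{-b})$, uniformly in $j$. Thus the integral tends to $0$, which proves \eqref{weak}.

Now let $l$ be any integer. By \eqref{weak},
$$I_j:=\iint\chi\,\bar v^2\e^{ilx}|g_j|^2\longrightarrow\int\chi\,\rho\,\overline{w_l}\,dt\ .$$
Set $m_j(k)=(\omega_j(k)-1)\mathbf 1_{k\ge0}$, so that $g_j=m_j(D)v$. We expand $I_j$ in Fourier series. We then subtract \eqref{constraint}, multiplied by $\chi\,m_j(k)\overline{\hat g_j(k+l)}$, summed in $k$ and integrated in $t$. This gives
$$I_j=\sum_{n\ge2}\sum_{k\in\Z}\int\chi\,\overline{w_n}\,\big(m_j(k+n)-m_j(k)\big)\,\hat v(k+n)\,\overline{\hat g_j(k+l)}\,dt\ .$$
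For $k+n\ge1$,
$$0\le m_j(k+n)-m_j(k)\le\min(1,\delta_jn)\,\omega_j(k+n)\ .$$
Taking Fourier transforms in $t$, and then absolute values, we obtain
$$|I_j|\le C\big\|\min(1,\delta_j|D|)(\chi v^2)\big\|_{L^2}\,\big\|(\tilde\chi\omega_j(D)v)^\#\big\|_{L^4}\,\big\|(\tilde\chi g_j)^\#\big\|_{L^4}\ .$$
For fixed $j$, the same argument shows that all the above sums converge absolutely in the space--time Fourier variables. The last two factors are bounded by \eqref{L4}. The first one tends to $0$ by dominated convergence, since $\chi v^2\in L^2$.

Hence $\rho\,w_l=0$ almost everywhere, for every $l$. As $\rho>0$ near $t=0$, the function $v$ vanishes there. This is a contradiction.

\emph{Step 2: there are no complex poles.}
By Step 1 and Lemma \ref{local}, $v$ is smooth on $I\times\T$. Both $v$ and $F$ extend to smooth functions on $I\times\{{\rm Im}\,x\ge0\}$ which are holomorphic in $x$. Define
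$$v^*=F/v^2\ .$$
For fixed $t$, Step 1 and \eqref{NLS} show that $v$, $\partial_tv$, $F$ and $\partial_tF$ are holomorphic across the real axis. So $v^*$ and $\partial_tv^*$ are meromorphic near the closed half plane, and on the real axis they equal $\bar v$ and $\partial_t\bar v$. By analytic continuation,
\begin{equation}\label{pair}
\frac{i\partial_tv+\partial_x^2v}{v}=\sigma vv^*=\frac{-i\partial_tv^*+\partial_x^2v^*}{v^*}\ .
\end{equation}

Suppose that $v^*(t_0)$ has a pole in a disc $U$ whose closure lies in $\{{\rm Im}\,x>0\}$, and on whose boundary $v(t_0)$ does not vanish. Then $\oint_{\partial U}x^jv^*\,dx\ne0$ at $t_0$ for some $j\ge0$. So, for all $t$ in an interval around $t_0$, the function $v^*(t)$ has a pole in $U$, and $v(t)$ has a fixed number of zeros in $U$, counted with multiplicity.

Choose $t_1$ in this interval for which the number of \emph{distinct} zeros is maximal. By Rouch\'e's theorem, each of these zeros persists near $t_1$ with constant multiplicity. By the residue formula, it depends smoothly on $t$. One of them, say $\xi(t)$, of multiplicity $n\ge1$, is a pole of $v^*$ at time $t_1$. Let $m\in[1,2n]$ be the largest order of this pole for $t$ near $t_1$. With $y=x-\xi(t)$, we can write
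$$v=y^nA(t,y)\ ,\qquad v^*=y^{-m}B(t,y)\ ,$$
where $A$ and $B$ are smooth in $t$ and holomorphic in $y$, and $A(t,0)\ne0$.

Fix a time at which $B(t,0)\neq0$. A time derivative lowers the order in $y$ by at most one. So \eqref{pair} reads
$$\frac{n(n-1)}{y^2}+O\Big(\frac1{|y|}\Big)=\sigma y^{n-m}AB=\frac{m(m+1)}{y^2}+O\Big(\frac1{|y|}\Big)\ .$$
The second equality forces $m=n+2$. Then $n(n-1)=(n+2)(n+3)$, which is false. Hence $v^*(t)$ has no pole in the half plane.

\emph{Step 3: conclusion.}
As a function of $\e^{ix}$, $v^*(t)$ is meromorphic near the closed unit disc, and its only possible pole is the origin. So the spectrum of $\bar v(t)$ is bounded below, and $v(t)$ is a trigonometric polynomial. By Baire's theorem, its degree is bounded on some subinterval of $I$.

Let $k_+$ be the largest frequency present on this subinterval, and shrink the subinterval so that $\hat v(t,k_+)$ never vanishes. Let $k_-$ be the smallest frequency present on the new interval. The coefficient of $F$ at $2k_+-k_-$ is $\hat v(k_+)^2\overline{\hat v(k_-)}$, which is not identically zero. By \eqref{NLS}, this requires $2k_+-k_-\le k_+$, that is, $k_-=k_+$. So $v$ is a plane wave on this interval, and at all times by uniqueness.
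\end{proof}

LaSalle's principle now takes the following form.

\begin{proposition}\label{LaSalle}
Assume $a(k)>0$ for all $k\le0$. If $\{S(t)u_0\ ;\ t\ge0\}$ is relatively compact in $L^2$ and $q:=\lim_{t\to+\infty}Q(S(t)u_0)>0$, then
$${\rm dist}_{L^2}(S(t)u_0,\mathcal C_{k,q})\longrightarrow0$$
for some $k\ge1$.
\end{proposition}
\begin{proof}
Let $v_0$ be a limit point of the orbit as $t\to+\infty$. By continuity of the flow, $v(t)=S(t)v_0$ has mass $q$ for all $t\ge0$. By \eqref{QM}, $\hat v(t,k)=0$ for $k\le0$, so $v$ solves \eqref{NLS}. Theorem \ref{rigid} gives $v_0\in\bigcup_k\mathcal C_{k,q}$. The set of limit points is connected, and these circles are at mutual distance $\sqrt{2q}$. So only one of them occurs.
\end{proof}

\section{Exploding trajectories}
We return to general $d$ and $p$, assume $(H_\nu)$, and fix $s\ge s_0$. Let $k^*\in\mathcal K$ and $N=|k^*|$. We say that $u_0\in H^s$ is \emph{seeded at $k^*$} if there is $\rho>N^{-s-d-1}$ such that, for all $|l|\le N^{1/(4d)}$,
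\begin{equation}\label{seed}
\rho<|\hat u_0(l-k^*)|<N^{1/4}\rho\ ,\qquad|\hat u_0(k^*-l)|<N^{1/4}\rho\ .
\end{equation}
Thus the modes opposite to $k^*$ are not too small. Let $\mathcal G$ be the set of data which are seeded at infinitely many points of $\mathcal K$.

\begin{theorem}\label{Exploding}
Let $u_0\in\mathcal G$. Assume that $M(u_0)>0$, or that the damping is uniform. If the solution $u$ of \eqref{DNLS} with datum $u_0$ exists for all $t\ge0$, then it satisfies \eqref{power}.
\end{theorem}

The proof occupies the next three subsections. Suppose, to the contrary, that
\begin{equation}\label{contra}
\|u(t)\|_{H^s}\le C_0(1+t)^{cs}\qquad(t\ge0)\ .
\end{equation}
Take $k^*\in\mathcal K$ at which $u_0$ is seeded, with $N=|k^*|$ large. Implicit constants may depend on $s$, $u$ and the equation, but not on $k^*$. Set
\begin{gather*}
T=N^{\nu+5}\ ,\qquad K=T^c=N^{1/(50pd)}\ ,\qquad L=K^3\ ,\\
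\mu=K^{4pd}=N^{2/25}\ ,\qquad\theta=\mu N^{-1/2}=N^{-21/50}\ ,\qquad J=\Big\lfloor\frac{s-d}2\Big\rfloor\ .
\end{gather*}
Since $s\ge s_0$, we have $J\ge s/4$, and
\begin{equation}\label{param}
L\le N^{3/(50d)}\ ,\qquad\theta^J\le K^{-2s}\ ,\qquad T\mu K^{-s}\le N^{-d-2}\ .
\end{equation}
All estimates below are uniform for $t\in[0,T]$.

\subsection{The equation for high frequencies}
Interpolating between \eqref{contra} and the bound on the mass gives $\|u\|_{H^r}\lesssim K^r$ for $0\le r\le s$. We shall use the product estimate
$$\|fg\|_{H^r}\lesssim\|f\|_{H^r}\|g\|_{H^d}+\|f\|_{H^d}\|g\|_{H^r}\qquad(r\ge d)\ .$$
Differentiating \eqref{DNLS} in time, we obtain by induction on $j$
\begin{equation}\label{dt}
\|\partial_t^ju\|_{H^r}\lesssim K^r\mu^j\qquad(r\ge d,\ r+2j\le s)\ ,
\end{equation}
because the Laplacian costs $K^2\le\mu$ and the nonlinearity costs $K^{2pd}\le\mu$.

Split $u=v+w$, where $v=\mathbf 1_{|D|\le L}u$. Then
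$$\|w\|\lesssim K^{-2s}\ ,\qquad\|w\|_{H^d}\lesssim L^{d-s}K^s=K^{3d-2s}\ .$$
The functions
$$V=(p+1)|v|^{2p}\ ,\qquad W=p\,|v|^{2p-2}v^2$$
have their spectra in $\{|l|\le2pL\}$. By \eqref{dt},
\begin{equation}\label{VW}
\|\partial_t^jV\|_{L^\infty}+\|\partial_t^jW\|_{L^\infty}\lesssim\mu^{j+1}\qquad(0\le j\le J)\ .
\end{equation}

We have $|u|^{2p}u=|v|^{2p}v+Vw+W\bar w+\mathcal R$, where each monomial of $\mathcal R$ contains at least two factors $w$ or $\bar w$. In the product estimate, at least one of these factors is measured in $H^d$. Therefore
$$\|\mathcal R\|_{H^s}\lesssim K^s\,K^{3d-2s}\,K^{(2p-1)d}\le\mu K^{-s}\ .$$
The spectrum of $|v|^{2p}v-Vv-W\bar v$ lies in $\{|l|<N/2\}$. So $U=(u,\bar u)$ solves
\begin{equation}\label{U}
i\partial_tU=(\mathcal H-i\mathcal A)U+F\ ,\qquad\|\mathbf 1_{|D|\ge N/2}F\|\lesssim\mu K^{-s}N^{-s}\ ,
\end{equation}
where
$$\mathcal H=\begin{pmatrix}-\Delta+\sigma V&\sigma W\\-\sigma\overline W&\Delta-\sigma V\end{pmatrix}\ ,\qquad
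\mathcal A=\begin{pmatrix}a(D)&0\\0&a(-D)\end{pmatrix}\ .$$

On pairs $X=(X^+,X^-)$, introduce the indefinite form
$$[X,Y]=(X^+|Y^+)-(X^-|Y^-)\ .$$
Both $\mathcal H$ and $\mathcal A$ are symmetric for this form. Consequently, if
\begin{equation}\label{Y}
i\partial_tY=(\mathcal H+i\mathcal A)Y+G\ ,
\end{equation}
then
\begin{align}
\frac d{dt}[U,Y]&=-i[F,Y]+i[U,G]\ ,\label{dual}\\
\frac d{dt}[Y,Y]&=2[\mathcal AY,Y]+2\,{\rm Im}[G,Y]\ .\label{krein}
\end{align}

Next we choose the frequency to be tested. There are two cases.

\emph{Case 1: $M(u(t_0))>0$ for some $t_0\ge0$.} For $N$ large and $t\le T$, Lemma \ref{Lyap} gives
$$M(u(t_0))\le M(u(T))\le\|u(T)\|\,\|u(T)\|_{H^1}\lesssim K\|u(t)\|\ .$$
Hence $\|v\|\gtrsim K^{-1}$ and $\|W\|\ge\|v\|^{2p}\gtrsim K^{-2p}$. The spectrum of $W$ lies in a ball with $O(L^d)$ points. So there is $l_0$ with $|l_0|\le2pL$ and
\begin{equation}\label{l0}
\int_0^T|\hat W(t,l_0)|^2\,dt\gtrsim TK^{-4p-3d}\ge TN^{-7/50}\ .
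\end{equation}

\emph{Case 2: $M(u(t))\le0$ for all $t\ge0$.} By our hypothesis the damping is then uniform, and Lemma \ref{Lyap} gives $\|u(T)\|\lesssim\e^{-\alpha T}$. We put $l_0=0$.

In both cases, set $k=l_0-k^*$. Let $|l|\le2p(J+1)L$. By \eqref{param}, $|l|+|l_0|\le N^{1/(4d)}$ and $L^2=o(N^{1/2})$. Since $|k+l|^2-|k|^2=-2k^*\cdot l+O(L^2)$, nonresonance yields
\begin{equation}\label{gap}
\big||k+l|^2-|k|^2\big|\ge N^{1/2}\qquad(l\ne0)\ .
\end{equation}
As $a(k^*)>0$, we have $k_1^*\le0$. Nonresonance against $(1,0,\dots,0)$ improves this to $k_1^*\le-N^{1/2}$. Therefore
\begin{equation}\label{undamped}
a(k+l)=0\ ,\qquad|k+l|\ge N/2\ .
\end{equation}

\subsection{A decaying solution of the adjoint equation}
Let $\mathbf e$ be the constant pair $(1,0)$. Orthogonality refers to the usual product of $L^2\times L^2$.

\begin{lemma}\label{adjoint}
There is a solution $Y=\zeta(t)\e^{ik\cdot x}(\mathbf e+y(t))$ of \eqref{Y} on $[0,T]$, with $\zeta(0)=1$, such that the spectra of $y$ and $\e^{-ik\cdot x}G$ lie in $\{|l|\le2p(J+1)L\}$, and
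$$\|y\|\lesssim\theta\ ,\qquad|\zeta|\lesssim1\ ,\qquad\|G\|\lesssim\mu\theta^J\ .$$
In Case 1, moreover, $|\zeta(T)|\lesssim\e^{-\sqrt N}$.
\end{lemma}
\begin{proof}
Write $\e^{-ik\cdot x}(\mathcal H+i\mathcal A)\e^{ik\cdot x}=|k|^2+H_0+B(t)$, where
\begin{align*}
H_0&=\begin{pmatrix}|k+D|^2-|k|^2&0\\0&-|k+D|^2-|k|^2\end{pmatrix}\ ,\\
B&=\begin{pmatrix}\sigma V+ia(k+D)&\sigma W\\-\sigma\overline W&-\sigma V+ia(-k-D)\end{pmatrix}\ .
\end{align*}
We have $H_0\mathbf e=0$. By \eqref{gap}, on pairs orthogonal to $\mathbf e$ with spectrum in $\{|l|\le2p(J+1)L\}$, the operator $H_0$ has an inverse of norm at most $N^{-1/2}$.

For a time dependent pair $y\perp\mathbf e$, define
$$\lambda(y)=(B(\mathbf e+y)|\mathbf e)\ ,\qquad\mathcal N(y)=i\partial_ty+\lambda(y)(\mathbf e+y)-B(\mathbf e+y)\ .$$
Then $\mathcal N(y)\perp\mathbf e$. If $\zeta$ solves $i\dot\zeta=(|k|^2+\lambda(y))\zeta$ with $\zeta(0)=1$, then $Y$ satisfies \eqref{Y} with
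$$G=\zeta\,\e^{ik\cdot x}(\mathcal N(y)-H_0y)\ .$$
We take $y=y_J$, where
$$y_0=0\ ,\qquad y_{n+1}=H_0^{-1}\mathcal N(y_n)\ .$$
The spectrum of $y_n$ lies in $\{|l|\le2pnL\}$, and that of $\mathcal N(y_n)$ in $\{|l|\le2p(n+1)L\}$. So the iteration is well defined.

Let $\|y\|_{(j)}=\max_{0\le i\le j}\mu^{-i}\sup_{[0,T]}\|\partial_t^iy\|$. By \eqref{VW} and Leibniz's rule, $\|\mathcal N(0)\|_{(J)}\lesssim\mu$, and
$$\|\mathcal N(y)-\mathcal N(y')\|_{(j)}\lesssim\mu\|y-y'\|_{(j+1)}$$
whenever $j<J$ and $\|y\|_{(j+1)},\|y'\|_{(j+1)}\le1$. By induction, for $1\le n\le J$,
$$\|y_n-y_{n-1}\|_{(J+1-n)}\lesssim\theta^n\ ,\qquad\|y_n\|_{(J+1-n)}\lesssim\theta\ .$$
Since $H_0y_J=\mathcal N(y_{J-1})$, it follows that
\begin{equation}\label{res}
\|G\|\lesssim|\zeta|\,\mu\theta^J\ ,\qquad\|H_0y_J-\mathcal N(0)\|\lesssim\mu\theta\ .
\end{equation}

It remains to estimate $\zeta$. Let $\eta(t)$ be the Fourier coefficient of $y^-$ at $-l_0$. It corresponds to the frequency $k-l_0=-k^*$ of $Y^-$. By \eqref{undamped}, $a(D)Y^+=0$, and therefore
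$$[\mathcal AY,Y]=-(a(-D)Y^-|Y^-)\le-a(k^*)|\zeta|^2|\eta|^2\ .$$
Also $[Y,Y]=|\zeta|^2(1+O(\theta^2))$. So \eqref{krein} and \eqref{res} give
$$\frac d{dt}\log[Y,Y]\le-N^{-\nu}|\eta|^2+C\mu\theta^J\ .$$
By \eqref{param}, $T\mu\theta^J\le1$. Hence
$$|\zeta(t)|^2\lesssim\exp\Big(-N^{-\nu}\int_0^t|\eta(t')|^2\,dt'\Big)\ .$$
This proves the bounds on $\zeta$ and $G$.

The second component of $\mathcal N(0)$ is $\sigma\overline W$. So \eqref{res} gives
$$\eta=-\frac{\sigma\overline{\hat W(l_0)}+O(\mu\theta)}{|k^*|^2+|k|^2}\ .$$
In Case 1, since $\mu^2\theta^2=N^{-34/50}$, we infer from \eqref{l0} that
$$N^{-\nu}\int_0^T|\eta|^2\,dt\gtrsim N^{-\nu-4}\,T\,N^{-7/50}=N^{43/50}\ .$$
This gives the bound on $\zeta(T)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{Exploding}}
In both cases,
$$|[U,Y](T)|\lesssim|\zeta(T)|\,\|u(T)\|\lesssim\e^{-\sqrt N}\ .$$
By \eqref{undamped}, $Y$ and $G$ only contain frequencies of size at least $N/2$. Using \eqref{U}, Lemma \ref{adjoint} and \eqref{param}, we find
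$$|[F,Y]|+|[U,G]|\lesssim\mu K^{-s}N^{-s}+K^sN^{-s}\mu\theta^J\lesssim\mu K^{-s}N^{-s}\ .$$
Integrating \eqref{dual} over $[0,T]$ and using \eqref{param} again, we obtain
$$|[U,Y](0)|\lesssim N^{-s-d-2}\ .$$

On the other hand,
$$[U,Y](0)=\hat u_0(k)+[U(0),\e^{ik\cdot x}y(0)]\ .$$
The last term involves $O(L^d)$ coefficients $\hat u_0(\pm(k+l))$. By \eqref{seed}, each of them is smaller than $N^{1/4}\rho$. So this term is at most
$$C\theta L^{d/2}N^{1/4}\rho\le CN^{-7/50}\rho\ .$$
Since $|\hat u_0(k)|>\rho$, we conclude that $\rho\lesssim N^{-s-d-2}$. For $N$ large, this contradicts $\rho>N^{-s-d-1}$. Thus \eqref{contra} fails for every $C_0$, which proves \eqref{power}.\qed

\subsection{A generic condition}
Theorem \ref{main} follows from Theorem \ref{Exploding} and the next proposition.

\begin{proposition}
The set $\mathcal G$ is a dense $G_\delta$ subset of $H^s$. It contains the Gaussian series of Theorem \ref{main} almost surely.
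\end{proposition}
\begin{proof}
Being seeded at a given $k^*$ is an open condition. If $f$ is a trigonometric polynomial and $N=|k^*|$ is large, then
$$f+N^{-s-1}\sum_{|l|\le N^{1/(4d)}}\e^{i(l-k^*)\cdot x}$$
is seeded at $k^*$, with $\rho=\frac12N^{-s-1}$. Its distance to $f$ in $H^s$ is $O(N^{-7/8})$. So, for every $n$, the data seeded at some $k^*$ with $|k^*|\ge n$ form a dense open set. The intersection of these sets is $\mathcal G$.

The Gaussian series is almost surely in $H^s$, because $r>s+\frac d2$. Condition \eqref{seed} involves $O(N^{1/4})$ of the variables $g_k$. With probability $1-O(N^{1/4-2/5})$, all of them satisfy $N^{-1/5}<|g_k|<N^{1/30}$. For $N$ large, \eqref{seed} then holds with $\rho=\frac12N^{-r-1/5}$, and $\rho>N^{-s-d-1}$ because $r\le s+d$. So the probability of being seeded at $k^*$ tends to $1$. By Fatou's lemma, the series is almost surely seeded at infinitely many points.
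\end{proof}

\begin{remark}
For a fixed $l\ne0$, at most $O(R^{d-1/2})$ points with $|k|\le R$ satisfy $|k\cdot l|<R^{1/2}$. There are $O(R^{1/4})$ vectors with $|l|\le R^{1/(4d)}$. So nonresonant points have density one, as stated in the introduction.
\end{remark}

\begin{example}
For every $\varepsilon>0$, the function
$$u_0=\varepsilon\sum_{k_1\ge1}\langle k\rangle^{-s-d}\e^{ik\cdot x}$$
has positive momentum and is seeded at every large $k^*\in\mathcal K$. Theorem \ref{Exploding} applies to it.
\end{example}

\section{A special case: the cubic equation on the circle}
Throughout this section, $d=p=1$ and $u(t)=S(t)u_0$. We first show that the data outside $\Sigma$ explode, and then that $\Sigma$ is thin.

\subsection{The growth of Sobolev norms}

\begin{proposition}\label{altern}
Assume that the damping is uniform, and let $u_0\in H^{1/2}\setminus\Sigma$. Then $M(u(t_0))>0$ for some $t_0\ge0$, and $M(u(t))/Q(u(t))\to+\infty$.
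\end{proposition}
\begin{proof}
If $M\le0$ at all positive times, then $u_0\in\Sigma$ by Lemma \ref{Lyap}. So $M(u(t_0))>0$ for some $t_0$, and $M/Q$ is nondecreasing on $[t_0,\infty)$.

Suppose that $M/Q\le\kappa$ on this half line. Then $M\le\kappa Q(u_0)$ and $Q\ge M(u(t_0))/\kappa>0$. Since $M$ is bounded and the damping is uniform, \eqref{QM} gives
$$\int_0^\infty\sum_{k<0}|k|\,|\hat u(t,k)|^2\,dt<\infty\ .$$
Now
$$\sum_k|k|\,|\hat u(k)|^2=M(u)+2\sum_{k<0}|k|\,|\hat u(k)|^2\ .$$
Hence $\int_n^{n+1}\|u(t)\|_{H^{1/2}}^2\,dt$ is bounded in $n$. By Lemma \ref{local}(1), the orbit is bounded in $H^{1/2}$, so it is relatively compact in $L^2$. Proposition \ref{LaSalle} gives $u_0\in\Sigma$, a contradiction.
\end{proof}

\subsection{The stable sets of the plane waves and of the origin}
We regard $L^2$ as a real Hilbert space. The first lemma justifies the word thin.

\begin{lemma}\label{small}
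A thin set meets each $H^s$, $s\ge0$, and $C^\infty$ in a meagre subset. It is negligible for every probability measure on $L^2$ under which the Fourier coefficients are independent and have densities.
\end{lemma}
\begin{proof}
The $L^2$ closure of a sheet is a sheet, so it suffices to consider a closed sheet $E$. By \eqref{sheet}, $E$ meets each line $u+\R f$ in at most one point. As $f$ is smooth, the trace of $E$ on $H^s$ or on $C^\infty$ is closed and has empty interior.

If the coefficients outside the spectrum of $f$ are frozen, the corresponding section of $E$ is a closed subset of a finite dimensional space. It has Lebesgue measure zero by Fubini's theorem. A second application of Fubini's theorem gives the last claim.
\end{proof}

The next lemma is the usual cone argument of invariant manifold theory. We write $r(\cdot)$ for the spectral radius.

\begin{lemma}\label{cone}
Let $\Psi$ be a $C^1$ map from an open subset of $L^2$ to $L^2$, with a fixed point $w$. Assume that $L^2=E_+\oplus E_-$, where the $E_\pm$ are closed and invariant under $\Lambda=D\Psi(w)$, and $E_+\ne\{0\}$. Assume also that $\Lambda|_{E_+}$ is invertible and that
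$$r(\Lambda|_{E_-})<\rho<r\big((\Lambda|_{E_+})^{-1}\big)^{-1}\ .$$
For an open ball $B$ centred at $w$, let $\Gamma$ be the set of $u$ such that $\Psi^n(u)\in B$ for all $n\ge0$ and $\|\Psi^n(u)-w\|=O(\rho^n)$.

If $B$ is small enough, then $\Phi^{-1}(\Gamma)$ is thin for every $C^1$ map $\Phi$ from an open subset of $L^2$ to $L^2$ whose differential has, at each point, a range containing $E_+$.
\end{lemma}
\begin{proof}
Choose $\rho_-<\rho<\rho_+$ and equivalent norms on $E_\pm$ such that $|\Lambda h_+|\ge\rho_+|h_+|$ and $|\Lambda h_-|\le\rho_-|h_-|$. Put $|h|=\max(|h_+|,|h_-|)$, and let $\mathcal O$ be the open cone $\{|h_+|>|h_-|\}$. Take $B$ so small that $\Psi-\Lambda$ has Lipschitz constant $\varepsilon$ on $B$, where $\rho_-+\varepsilon<\rho<\rho_+-\varepsilon$.

If $u,u'\in B$ and $u-u'\in\mathcal O$, then $\Psi(u)-\Psi(u')\in\mathcal O$ and
$$|\Psi(u)-\Psi(u')|\ge(\rho_+-\varepsilon)|u-u'|\ .$$
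Iterating, we see that the difference of two points of $\Gamma$ never belongs to $\mathcal O$.

Fix $u_*$ in the domain of $\Phi$. The set of $f$ such that $D\Phi(u_*)f\in\mathcal O$ is open and nonempty, so it contains a trigonometric polynomial $f$. Let $\gamma>0$ be small. Take a ball around $u_*$ on which $\|D\Phi-D\Phi(u_*)\|\le\gamma$. If two points of this ball satisfy $\|u-u'-\lambda f\|<\gamma|\lambda|$, then
$$\lambda^{-1}(\Phi(u)-\Phi(u'))=D\Phi(u_*)f+O(\gamma)\in\mathcal O\ .$$
So $u$ and $u'$ cannot both lie in $\Phi^{-1}(\Gamma)$. Thus the trace of $\Phi^{-1}(\Gamma)$ on this ball is a sheet. Countably many such balls cover the domain of $\Phi$.
\end{proof}

\begin{proposition}\label{thin}
Assume $a(k)>0$ for all $k\le0$. The set $\Sigma_1$ of data in $L^2$ whose solution converges to some circle $\mathcal C_{k,q}$, $k\ge1$, $q>0$, is thin.
\end{proposition}
\begin{proof}
Fix $k\ge1$. To remove the gauge invariance, set
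$$\Theta(u)=\frac{\overline{\hat u(k)}}{|\hat u(k)|}\,u\quad\text{if }\hat u(k)\ne0\ ,\qquad\Psi=\Theta\circ S(1)\ .$$
Then $\Psi\circ\Theta\circ S(n)=\Theta\circ S(n+1)$ wherever both sides are defined. Each $w_q=\sqrt q\,\e^{ikx}$ is a fixed point of $\Psi$.

We compute $\Lambda=D\Psi(w_q)$. Writing $u=\e^{-i(k^2+\sigma q)t}(w_q+h)$, we obtain the linearised equation
$$i\partial_th=(D^2-k^2+\sigma q)h+\sigma q\,\e^{2ikx}\bar h-ia(D)h\ .$$
It conserves ${\rm Re}\,\hat h(k)$. The map $D\Theta(w_q)$ deletes ${\rm Im}\,\hat h(k)$ and leaves the other modes unchanged. So $\Lambda$ acts on the mode $k$ as a projection of norm one.

For $j\ge1$, the pair $(\xi,\eta)=(\hat h(k+j),\overline{\hat h(k-j)})$ solves the closed system
\begin{equation}\label{block}
\begin{aligned}
i\dot\xi&=(j^2+2kj+\sigma q)\,\xi+\sigma q\,\eta\ ,\\
i\dot\eta&=-(j^2-2kj+\sigma q)\,\eta-\sigma q\,\xi-ia(k-j)\,\eta\ .
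\end{aligned}
\end{equation}
Thus $\Lambda$ is the orthogonal sum of the above projection and of the time one maps $\Lambda_j$ of \eqref{block}. A direct computation gives
\begin{align}
\frac d{dt}(|\xi|^2-|\eta|^2)&=2a(k-j)|\eta|^2\ ,\label{gain}\\
\frac d{dt}(|\xi|^2+|\eta|^2)&=4\sigma q\,{\rm Im}(\bar\xi\eta)-2a(k-j)|\eta|^2\ ,\notag\\
\frac d{dt}(\bar\xi\eta)&=2ij^2\,\bar\xi\eta+O(|\xi|^2+|\eta|^2)\ .\notag
\end{align}
For a unit initial vector, the second identity bounds the solution on $[0,1]$, uniformly in $j$. The third one then gives $\int_0^1\bar\xi\eta\,dt=O(j^{-2})$. Returning to the second one, we get $\|\Lambda_j\|\le1+O(j^{-2})$.

Now let $j\ge k$, so that $a(k-j)>0$. System \eqref{block} has no purely imaginary eigenvalue. Indeed, for such an eigenvector \eqref{gain} would force $\eta=0$, and the second equation would give $\xi=0$. Its eigenvalues cannot both have negative real part either, because $|\xi|^2-|\eta|^2\ge1$ for all $t\ge0$ on the solution starting from $(1,0)$. So $\Lambda_j$ has an eigenvalue of modulus larger than $1$.

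It follows that the moduli of the eigenvalues of the $\Lambda_j$ have a maximum $r_0>1$. Only finitely many blocks have norm larger than $(1+r_0)/2$. Let $E_+$ be the sum of the generalised eigenspaces for the eigenvalues of modulus $r_0$. Let $E_-$ be the closed sum of the other generalised eigenspaces and of the mode $k$. Then $E_+$ is finite dimensional and $r(\Lambda|_{E_-})<r_0$. Lemma \ref{cone} applies with some $\rho>1$. It provides a ball $B_q$ and a set $\Gamma_q$. As $\rho>1$, the set $\Gamma_q$ consists of all the points whose forward orbit stays in $B_q$.

The elements $h$ of $E_+$ satisfy $\hat h(k)=0$. On functions with this property, $D\Theta(u)$ is multiplication by a unimodular constant. Since $S(n)$ is a diffeomorphism, the range of the differential of $\Theta\circ S(n)$ contains $E_+$. So $(\Theta\circ S(n))^{-1}(\Gamma_q)$ is thin for all $n$ and $q$.

Finally, cover $\{w_q\ ;\ q>0\}$ by countably many balls $B_{q_i}$. If $S(t)u_0$ converges to $\mathcal C_{k,q}$, then $\Theta(S(n)u_0)\to w_q$. Choose $i$ with $w_q\in B_{q_i}$. For $n$ large, $\Theta(S(n)u_0)\in\Gamma_{q_i}$. Taking the union over $k$, $i$ and $n$ shows that $\Sigma_1$ is thin.
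\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}]
Let the damping be uniform. Apply Lemma \ref{cone} to $\Psi=S(1)$ at $w=0$, where $\Lambda=\e^{-iD^2-a(D)}$. Take for $E_+$ and $E_-$ the functions with spectrum in $\{k\ge1\}$ and in $\{k\le0\}$. The map $\Lambda$ is unitary on $E_+$ and has norm at most $\e^{-\alpha}$ on $E_-$, so we may take $\rho=\e^{-\alpha/2}$. If $\|u(t)\|=O(\e^{-\alpha t})$, then $u_0\in S(n)^{-1}(\Gamma)$ for some $n$. These data therefore form a thin set. Together with Proposition \ref{thin}, this shows that $\Sigma$ is thin.

Let $u_0\in H^s\setminus\Sigma$ with $s>\frac12$. By Proposition \ref{altern}, $M/Q\to+\infty$, and $M$ is eventually bounded below by a positive constant. Inequality \eqref{holder} gives $\|u(t)\|_{H^s}\to+\infty$.

Finally, assume only that $a(k)>0$ for all $k\le0$. Suppose that $M(u_0)>0$ and that the forward orbit is bounded in $H^s$ for some $s>\frac12$. Then it is relatively compact in $L^2$. By \eqref{holder} and the monotonicity of $M$, its mass stays away from zero. By Proposition \ref{LaSalle}, $u_0$ belongs to the thin set $\Sigma_1$.
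\end{proof}

\begin{remark}
With the model damping, a solution of the cubic equation on $\T$ is also a solution on $\T^d$, depending only on $x_1$. So, in every dimension and for every $\alpha>0$, the damped cubic equation has arbitrarily small smooth solutions whose $H^s$ norms tend to infinity for all $s>\frac12$.
\end{remark}

\end{document}
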